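\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\fin}{\hfill$\square$\medskip}
\newcommand{\K}{\mathbb K}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fI}{{\mathfrak I}}
\newcommand{\fJ}{{\mathfrak J}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\fV}{{\mathfrak V}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lema}[theor]{Lemma}
\newtheorem{rema}{Remark}
\newtheorem{defi}{Definition}[section]

\title{A flag of ideals and the structure of\\ quadratic symplectic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
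Bajo, Benayadi and Medina proved that a quadratic symplectic Lie algebra over an
algebraically closed field of characteristic zero is a $T^*$-extension of a nilpotent
algebra with an invertible derivation, and that it is a special symplectic Manin algebra
which can be built by successive double extensions. We give a short proof of these
results, based on a single flag of ideals. Apart from linear algebra, it uses only
Engel's theorem. The field need only contain the eigenvalues of the derivation which
relates the two bilinear forms.
\end{abstract}

\section*{Introduction}

A quadratic symplectic Lie algebra is the infinitesimal form of a Lie group with a
bi-invariant pseudo-Riemannian metric and a left-invariant symplectic form. Its scalar
product $B$ and its symplectic form $\omega$ are related by $\omega(x,y)=B(Dx,y)$, where
$D$ is an invertible derivation. Bajo, Benayadi and Medina \cite{bbm} described these
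algebras over algebraically closed fields of characteristic zero, by means of the
$T^*$-extensions of Bordemann \cite{borde} and the double extensions of Medina and Revoy
\cite{mr85,mr88}. Their description consists of Theorem 2.3, Theorem 4.2, Proposition 5.6
and Theorem 5.8 of \cite{bbm} (we use the numbering of the arXiv version). We prove all
four, as Theorem \ref{tstar}, Theorem \ref{double}, Proposition \ref{manin} and Theorem
\ref{special} below.

In \cite{bbm}, the theorem on $T^*$-extensions is derived from Jacobson's nilpotency
theorem \cite{jacob} and from Bordemann's results on isotropic subspaces invariant under a
solvable Lie algebra, applied to $\ad(\fg)+\K D$. A computation with the blocks of $D$
completes the proof. The same route is followed for $3$-Lie algebras in \cite{bai}. The
theorem on double extensions is adapted from Aubert's thesis \cite{aubert} and is stated in
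\cite{bbm} without proof. The theorem on Manin algebras rests on
\cite[Theorem 5.3]{bbm}, where a central element is found by contradiction, through an
infinite sequence of non-zero ideals. Later, Fischer \cite{fischer} gave a cohomological
classification scheme over $\mathbb R$. It starts from the canonical isotropic ideal of Kath
and Olbrich \cite{ko}, which is not lagrangian in general. Arsie and Valencia \cite{av}
reconstruct more general Poisson structures from a prescribed invariant isotropic ideal.

Our proof uses one complete flag of $D$-stable ideals and looks at the first place where it
meets a given subspace. The flag is obtained in Section 1 from a trace identity and Engel's
theorem, so that Jacobson's theorem is not assumed. In Section 2 the flag is used to enlarge
an isotropic ideal until it becomes lagrangian. We test isotropy with $\omega$ instead of
$B$. Every vector is isotropic for $\omega$, so the enlargement cannot fail, and neither
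Lie's theorem nor a search for isotropic vectors is needed. The cohomological condition on
the $T^*$-extension is then simply the equation $d\omega=0$. In Section 3 the first term of
the flag yields a double extension. In Section 4 we see that the first non-zero
intersection of the flag with a lagrangian subalgebra is central. This three-line
observation replaces the infinite sequence of ideals.

Several ingredients are known. Enlarging an invariant isotropic subspace step by step is
Bordemann's strategy, and the use of a flag together with an alternating form goes back to
Vergne \cite{vergne}. The computations which recognise a $T^*$-extension or a double
extension are essentially those of \cite{borde,mr85,bbm}, and Proposition \ref{manin} is
proved as in \cite{bbm}. We write all of them out, so that no result of these papers is
needed in the proofs.

\section{Definitions and the flag of ideals}

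Lie algebras are finite-dimensional over a field $\K$ of characteristic $0$, and $\oplus$
denotes a direct sum of vector spaces. For an alternating bilinear form $F$ on a Lie
algebra we put
$$dF(x,y,z)=-F([x,y],z)-F([y,z],x)-F([z,x],y).$$

\begin{defi}{\rm A Lie algebra $\fg$ is {\it quadratic} when it is equipped with a
non-degenerate symmetric bilinear form $B$ satisfying $B([x,y],z)=B(x,[y,z])$. It is
{\it quadratic symplectic} when it is also equipped with a {\it symplectic structure},
that is, a non-degenerate alternating form $\omega$ with $d\omega=0$.}
\end{defi}

On a quadratic Lie algebra, the non-degenerate alternating forms are the forms
$\omega(x,y)=B(Dx,y)$ with $D$ invertible and skew-symmetric for $B$. By invariance of $B$,
$$d\omega(x,y,z)=B([Dx,y]+[x,Dy]-D[x,y],z).$$
So $\omega$ is symplectic exactly when $D$ is a derivation. We may therefore denote a
quadratic symplectic Lie algebra by $(\fg,B,D)$. We call it {\it split} if the
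characteristic polynomial of $D$ splits over $\K$. {\it This always holds when $\K$ is
algebraically closed.}

The word {\it stable} will mean stable by $D$. The word {\it isotropic} and the symbol
$\perp$ refer to $B$, and a subspace $W$ is {\it lagrangian} if $W=W^\perp$. The orthogonal
of an ideal is an ideal, and the orthogonal of a stable subspace is stable. A stable
subspace $W$ satisfies $DW=W$, and hence
\begin{equation}\label{iso}
B(W,W)=0\quad\Longleftrightarrow\quad\omega(W,W)=0\qquad(W\mbox{ stable}).
\end{equation}
In particular, every eigenvector of $D$ is isotropic.

We shall use Engel's theorem \cite[\S3.2]{hum}: a Lie algebra in which every $\ad x$ is
nilpotent is a nilpotent Lie algebra. The first assertion of the next lemma is due to
Jacobson \cite{jacob}.

\begin{lema}\label{flag}
A Lie algebra $\fg$ with an invertible derivation $D$ is nilpotent. If the characteristic
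polynomial of $D$ splits, there are subspaces $0=\fg_0\subset\fg_1\subset\dots\subset\fg_n=\fg$
with
$$\dim\fg_k=k,\qquad D\fg_k\subset\fg_k,\qquad[\fg,\fg_k]\subset\fg_{k-1}\qquad(1\le k\le n).$$
\end{lema}
\dem Let $x\in\fg$, $X=\ad x$ and $m\ge0$. The derivation $D_t=D+tX$ is invertible for all
but finitely many $t\in\K$. For such a $t$, write $x=D_ty$. Then $X=[D_t,\ad y]$, so
$\tr(D_t^mX)=0$. The polynomial $\tr(D_t^mX)$ in $t$ is therefore zero, and its coefficient
of $t^m$ is $\tr X^{m+1}$. Thus all positive powers of $X$ have trace zero, and $X$ is
nilpotent. By Engel's theorem, $\fg$ is nilpotent.

The terms of the lower central series are stable. To obtain the flag, refine this series by
putting $D$ in triangular form on each of its successive quotients. \fin

\noindent{\bf Notation } Whenever $(\fg,B,D)$ is split, $(\fg_k)$ denotes a fixed flag of
this kind. Its terms are stable ideals.

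\section{Lagrangian ideals and $T^*$-extensions}

\begin{defi}{\rm \cite{borde}\, Let $\fa$ be a Lie algebra and let
$\theta:\fa\times\fa\to\fa^*$ be a $2$-cocycle for the coadjoint representation. Assume
that $\theta$ is {\it cyclic}: $\theta(x,y)(z)=\theta(y,z)(x)$. The {\it $T^*$-extension}
$T^*_\theta\fa$ is the quadratic Lie algebra $\fa\oplus\fa^*$ with
\begin{align*}
[x+f,y+g]&=[x,y]_\fa+\theta(x,y)+f\circ\ad_\fa y-g\circ\ad_\fa x,\\
B(x+f,y+g)&=f(y)+g(x).
\end{align*}
The cocycle condition is the $\fa^*$-component of the Jacobi identity for three elements
of $\fa$.}
\end{defi}

Given a derivation $E$ of $\fa$, we put
$$\Theta(x,y,z)=\theta(Ex,y)(z)+\theta(Ey,z)(x)+\theta(Ez,x)(y).$$
The following computation gives the sufficient condition of \cite[Proposition 2.2]{bbm},
and it will also serve for the converse.

\begin{prop}\label{cob}
Let $E$ be an invertible derivation of $\fa$ and $F$ an alternating bilinear form on $\fa$.
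The form
\begin{equation}\label{omega}
\omega(x+f,y+g)=F(x,y)+g(Ex)-f(Ey)
\end{equation}
is a symplectic structure on $T^*_\theta\fa$ if and only if $\Theta=-dF$.
\end{prop}
\dem The form is non-degenerate because $E$ is invertible. Since $\fa^*$ is an abelian
ideal on which $\omega$ vanishes, $d\omega$ is zero when at least two arguments lie in
$\fa^*$. For $x,y,z\in\fa$ and $f\in\fa^*$ we have
$$d\omega(x,y,f)=f([Ex,y]_\fa+[x,Ey]_\fa-E[x,y]_\fa)=0$$
and $\omega([x,y],z)=F([x,y]_\fa,z)-\theta(Ez,x)(y)$. Summing the last identity cyclically
gives $d\omega=dF+\Theta$ on $\fa$. \fin

\begin{lema}\label{lagr}
A split quadratic symplectic Lie algebra has a stable lagrangian ideal.
\end{lema}
\dem Let $\fI$ be maximal among the stable isotropic ideals, and suppose that
$\fI\ne\fI^\perp$. Take the least $k$ with $\fI^\perp\cap\fg_k\not\subset\fI$, and put
$$\fJ=\fI+(\fI^\perp\cap\fg_k).$$
This is a stable ideal. As $\fI^\perp\cap\fg_{k-1}\subset\fI$, it has the form
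$\fI\oplus\K v$. Now $\omega(\fI,\fJ)\subset B(\fI,\fI^\perp)=0$ and $\omega(v,v)=0$, so
$\omega(\fJ,\fJ)=0$. By (\ref{iso}), $\fJ$ is isotropic, against the choice of $\fI$. \fin

\begin{theor}\label{tstar}
Let $(\fg,B,D)$ be a split quadratic symplectic Lie algebra. There are a nilpotent Lie
algebra $\fa$, an invertible derivation $E$ of $\fa$ and a cyclic cocycle $\theta$ such that
$(\fg,B)$ is isometrically isomorphic to $T^*_\theta\fa$ and $\Theta$ is a scalar
$3$-coboundary. Under this isomorphism, $\omega$ is given by {\rm(\ref{omega})} for some
$F$ with $\Theta=-dF$.
\end{theor}
\dem Let $\fI$ be a stable lagrangian ideal. The algebra $\fa=\fg/\fI$ is nilpotent, $D$
induces an invertible derivation $E$ of $\fa$, and $B$ identifies $\fI$ with $\fa^*$. Let
$W$ be a complement of $\fI$ in $\fg$. For $w\in W$, let $h(w)\in\fI$ be the vector with
$B(h(w),w')=B(w,w')$ for all $w'\in W$. The vectors $w-\frac12h(w)$ form an isotropic
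complement of $\fI$, which we identify with $\fa$. Then $\fg=\fa\oplus\fa^*$ and
$B(x+f,y+g)=f(y)+g(x)$.

The ideal $\fI$ is abelian, since $B([\fI,\fI],\fg)=B(\fI,[\fI,\fg])=0$. For $f\in\fa^*$
and $y,z\in\fa$, the identity $B([f,y],z)=f([y,z]_\fa)$ shows that
$[f,y]=f\circ\ad_\fa y$. Write $[x,y]=[x,y]_\fa+\theta(x,y)$ for $x,y\in\fa$. Then
$\theta(x,y)(z)=B([x,y],z)$ is cyclic, and $\theta$ is a cocycle by the Jacobi identity.
Hence $\fg=T^*_\theta\fa$.

Finally, $\omega(\fI,\fI)=0$ and $\omega(f,y)=-B(f,Dy)=-f(Ey)$. So $\omega$ is the form
(\ref{omega}), with $F$ the restriction of $\omega$ to $\fa$. Proposition \ref{cob} gives
$\Theta=-dF$. \fin

\begin{rema}{\rm One can also write down an ideal as in Lemma \ref{lagr}. Vergne's lemma
\cite{vergne} states that the kernels of the restrictions of an alternating form to the
terms of a complete flag span a maximal subspace on which the form vanishes. For $\omega$
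and the flag $(\fg_k)$, these kernels are the stable ideals $\fg_k\cap\fg_k^\perp$. Thus
$\sum_k\fg_k\cap\fg_k^\perp$ is a stable lagrangian ideal. We do not use this formula.}
\end{rema}

\section{Central lines and double extensions}

\begin{defi}\label{defdouble}{\rm \cite{mr85,bbm}\, Let $(\fh,B_0,D_0)$ be a quadratic
symplectic Lie algebra. Let $\delta$ be a skew-symmetric derivation of $\fh$, and let
$c\in\fh$ and $\lambda\in\K\setminus\{0\}$ satisfy
\begin{equation}\label{comp}
[\delta,D_0]-\lambda\delta=\ad_\fh c.
\end{equation}
The {\it quadratic symplectic double extension} of $\fh$ by means of $(\delta,c)$ is the
space $\K e\oplus\fh\oplus\K e^*$ with the following structure. The form $B$ extends $B_0$.
The vectors $e$ and $e^*$ are isotropic and orthogonal to $\fh$, and $B(e,e^*)=1$. The
vector $e^*$ is central and, for $x,y\in\fh$,
\begin{gather}
[e,x]=\delta x,\qquad[x,y]=[x,y]_\fh+B_0(\delta x,y)e^*,\label{br}\\
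De^*=\lambda e^*,\qquad Dx=D_0x+B_0(c,x)e^*,\qquad De=-\lambda e-c.\label{der}
\end{gather}}
\end{defi}

\begin{rema}{\rm Such data always define a quadratic symplectic Lie algebra. The bracket
and $B$ are those of the quadratic double extension \cite{mr85}, and $D$ is invertible and
skew-symmetric. The form $d\omega$ vanishes on $\fh$ and on triples containing $e^*$, while
$d\omega(e,x,y)=B_0(([\delta,D_0]-\lambda\delta-\ad_\fh c)x,y)=0$.}
\end{rema}

\begin{lema}\label{reduce}
Let $(\fg,B,D)$ be quadratic symplectic and let $e^*\ne0$ be a central vector with
$De^*=\lambda e^*$. Let $e$ be an isotropic vector with $B(e,e^*)=1$, and put
$\fh=\{e,e^*\}^\perp$ and $\fP=(e^*)^\perp$. Then $\fg$ is the quadratic symplectic double
extension of $\fh\cong\fP/\K e^*$ by means of
$$\delta=(\ad e)|_\fh,\qquad c=-De-\lambda e.$$
If $\fg$ is split, so is $\fh$.
\end{lema}
\dem We have $\lambda\ne0$, and $e^*$ is isotropic by (\ref{iso}). So
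$\fg=\K e\oplus\fh\oplus\K e^*$, and $\fP=\fh\oplus\K e^*$ is a stable ideal. On the Lie
algebra $\fP/\K e^*\cong\fh$, the form $B$ induces a non-degenerate invariant form $B_0$.
The maps $D$ and $\ad e$ induce skew-symmetric derivations $D_0$ and $\delta$. The
characteristic polynomial of $D_0$ divides that of $D$, so $D_0$ is invertible, and $\fh$ is
split if $\fg$ is.

Let $x,y\in\fh$. Both $[e,x]$ and $c$ are orthogonal to $e$ and $e^*$, so they lie in
$\fh$. In particular $[e,x]=\delta x$. The $e^*$-coordinate of a vector $p\in\fP$ is
$B(p,e)$, and
$$B([x,y],e)=B(\delta x,y),\qquad B(Dx,e)=-B(x,De)=B(c,x).$$
This proves (\ref{br}) and (\ref{der}). The identity
$[\ad e,D]=-\ad(De)=\lambda\ad e+\ad c$ induces (\ref{comp}) on $\fP/\K e^*$. \fin

\begin{theor}\label{double}
Let $(\fg,B,D)$ be a non-zero quadratic symplectic Lie algebra.
\begin{enumerate}
\item[(i)] If $\fg$ has a stable central line, it is a quadratic symplectic double
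extension of an algebra of dimension $\dim\fg-2$.
\item[(ii)] If $\fg$ is split, it is reached from the two-dimensional abelian Lie algebra
by successive quadratic symplectic double extensions.
\end{enumerate}
\end{theor}
\dem Let $e^*$ span a stable central line and choose $w$ with $B(w,e^*)=1$. Since $e^*$ is
isotropic, Lemma \ref{reduce} applies with $e=w-\frac12B(w,w)e^*$. This gives (i). In the
split case $\fg_1$ is a stable central line and $\fh$ is again split, so we may repeat. The
dimension is even, so we arrive at a two-dimensional algebra. It is nilpotent, hence
abelian. \fin

\section{Special symplectic Manin algebras}

\begin{defi}{\rm \cite{bbm}\, A {\it Manin algebra} is a quadratic Lie algebra with a
decomposition $\fg=\fU\oplus\fV$ into two isotropic, hence lagrangian, subalgebras. It is
{\it special symplectic} if it is equipped with a symplectic structure which vanishes on
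$\fU\times\fU$ and on $\fV\times\fV$. As $\fU=\fU^\perp$ and $\fV=\fV^\perp$, this means
that $\fU$ and $\fV$ are stable.

In Definition \ref{defdouble}, suppose that $\fh=\fU_0\oplus\fV_0$ is special symplectic,
that $\delta\fV_0\subset\fV_0$ and that $c\in\fV_0$. By (\ref{br}) and (\ref{der}), the
extension is then special symplectic for the subalgebras $\fU_0\oplus\K e^*$ and
$\fV_0\oplus\K e$. With these two subalgebras, taken in either order, it is called a
{\it special double extension} of $\fh$.}
\end{defi}

\begin{prop}\label{manin}
Every split quadratic symplectic Lie algebra $(\fg,B,D)$ has a decomposition
$\fg=\fU\oplus\fV$ which makes it a special symplectic Manin algebra.
\end{prop}
\dem We follow \cite[Proposition 5.6]{bbm}. The eigenvalues of $D$ are non-zero and finite
in number. So there is a $\mathbb Q$-linear form $\varphi$ on their $\mathbb Q$-span which
vanishes on none of them. Since $D$ is a skew-symmetric derivation, its generalised
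eigenspaces satisfy $[\fg(\lambda),\fg(\mu)]\subset\fg(\lambda+\mu)$, and
$B(\fg(\lambda),\fg(\mu))=0$ unless $\lambda+\mu=0$. Hence
$$\fU=\bigoplus_{\varphi(\lambda)>0}\fg(\lambda),\qquad
\fV=\bigoplus_{\varphi(\lambda)<0}\fg(\lambda)$$
are complementary stable isotropic subalgebras. \fin

The next lemma involves no derivation. It applies to every non-zero nilpotent quadratic Lie
algebra, and so it shows that both subalgebras of a non-zero nilpotent Manin algebra meet
the centre $\fz(\fg)$, as in \cite[Theorem 5.3]{bbm}.

\begin{lema}\label{centre}
Let $(\fg,B)$ be a non-zero quadratic Lie algebra with a complete flag $(\fg_k)$ such that
$[\fg,\fg_k]\subset\fg_{k-1}$. If $\fU$ is a lagrangian subalgebra, then the first non-zero
intersection $L=\fU\cap\fg_k$ is a central line.
\end{lema}
\dem Since $\fU\cap\fg_{k-1}=0$, the space $L$ is a line and
$[L,\fU]\subset\fU\cap\fg_{k-1}=0$. Therefore $B([\fg,L],\fU)=B(\fg,[L,\fU])=0$, and so
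$[\fg,L]\subset\fU^\perp\cap\fg_{k-1}=\fU\cap\fg_{k-1}=0$. \fin

\begin{theor}\label{special}
Let $(\fg=\fU\oplus\fV,B,D)$ be a non-zero special symplectic Manin algebra.
\begin{enumerate}
\item[(i)] If $D$ has an eigenvector in $(\fz(\fg)\cap\fU)+(\fz(\fg)\cap\fV)$, then $\fg$
is a special double extension of a special symplectic Manin algebra of dimension
$\dim\fg-2$.
\item[(ii)] If $\fg$ is split, then $\fg$, with its given decomposition, is reached from a
two-dimensional special symplectic Manin algebra by successive special double extensions.
\end{enumerate}
\end{theor}
\dem (i) The components in $\fU$ and $\fV$ of the given eigenvector are central, and each
is zero or an eigenvector. Exchanging $\fU$ and $\fV$ if necessary, we obtain a central
eigenvector $e^*\in\fU$. As $e^*\notin\fV=\fV^\perp$, there is $e\in\fV$ with $B(e,e^*)=1$.
Apply Lemma \ref{reduce} to this pair, and put $\fU_0=\fU\cap\fh$ and $\fV_0=\fV\cap\fh$.
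Since $\fU\perp e^*$ and $\fV\perp e$, we have
$$\fU=\fU_0\oplus\K e^*,\qquad\fV=\fV_0\oplus\K e,\qquad\fh=\fU_0\oplus\fV_0.$$
The spaces $\fU_0$ and $\fV_0$ are the images of the stable isotropic subalgebras $\fU$ and
$\fV\cap\fP$ under $\fP\to\fP/\K e^*\cong\fh$. So they are $D_0$-stable isotropic
subalgebras of $\fh$. Finally, $e$ belongs to the stable subalgebra $\fV$. Hence
$\delta\fV_0=[e,\fV_0]$ and $c=-De-\lambda e$ lie in $\fV\cap\fh=\fV_0$.

(ii) Apply Lemma \ref{centre} to the flag of Lemma \ref{flag}. The central line
$\fU\cap\fg_k$ is stable, so (i) applies. The algebra $\fh$ is again split, and we conclude
by induction on the dimension. \fin

\begin{rema}{\rm
\begin{enumerate}
\item[]
\item The splitting hypothesis in Theorem \ref{special}(ii) is necessary. On a
two-dimensional special symplectic Manin algebra $D$ is diagonalisable, and each extension
multiplies its characteristic polynomial by $t^2-\lambda^2$.
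\item In \cite[Theorem 5.1]{bbm}, the subalgebra $\fU_0\oplus\K e^*$ of a double extension
is described as a direct sum of Lie algebras. By (\ref{br}), it is the central extension of
$\fU_0$ by the cocycle $B_0(\delta\,\cdot\,,\cdot)$, and this is how the description must be
read. Indeed, let $\fn$ be the $T^*_0$-extension of the three-dimensional Heisenberg
algebra, with its diagonal derivation $D$ of weights $1,1,2,-1,-1,-2$. Let $\sigma$ be the
isometric automorphism which acts by $2^j$ in weight $j$. Give $\fn\times\fn$ the form
$B\oplus(-B)$ and the derivation $D\oplus D$. The diagonal and the graph of $\sigma$ make
it a special symplectic Manin algebra. Both are isomorphic to $\fn$, and
$\fz(\fn)=[\fn,\fn]$, so neither has a one-dimensional direct factor.
\end{enumerate}}
\end{rema}

\end{document}
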